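# Depth and Regularity of Residual Intersections of Ideals of Maximal Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be the ideal of maximal minors of a generic $m\times n$ matrix with $m\ge2$, of codimension $g\ge3$. In characteristic 0, every $i$-residual intersection $R$ of $I$ by forms of degrees $d_1,\dots,d_i$ with $g<i\le 2g-2$ has depth $\dim R-1-2\min\{i-g,m-1\}$ and regularity $\sum(d_t-1)-3$. We prove this together with a version in positive characteristic, and compute the depths of the powers of $IR$. For $2\times n$ matrices and quadrics we determine the depth of $R$ in every characteristic, and prove the regularity conjecture of Eisenbud and Ulrich.

## Introduction

Let $I$ be an ideal of codimension $g$ in a polynomial ring $S$. A proper ideal $K=J:I$, where $J\subset I$ has $i$ generators, is an *$i$-residual intersection* of $I$ if $\operatorname{codim}K\ge i$. It is *geometric* if also $\operatorname{codim}(I+K)>i$. The case $i=g$ is linkage. For $i>g$, work of Artin–Nagata [AN], Huneke–Ulrich [HU], Ulrich [U] and others gives conditions on $I$ that make $R=S/K$ Cohen–Macaulay. The regularity of $R$ under such conditions is studied in [H] and [CNT].

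These conditions fail for the maximal minors of a generic $m\times n$ matrix with $2\le m\le n-2$. For $m=2$, Tarasova [T] found generators of the $(g+1)$-residual intersections. Eisenbud, Huneke and Ulrich [EHU] used [CEU] and [RWW] to prove unmixedness for $m=2$ and $i\le 2n-4=2g-2$ in characteristic 0.

The closest earlier work is that of Eisenbud and Ulrich [EU]. For $m=2$, characteristic 0, and geometric residual intersections by quadrics, they show that $\operatorname{depth}R=\dim R-3$ when $g<i\le2g-2$, and they compute the depth of $(IR)^j$ for $j\ge-1$. They prove $\operatorname{reg}R=i-3$ for $i=g+1\ge5$, and conjecture the same formula for larger $i$.

We extend these results in three directions.

- Theorem 1.1 gives the depth and regularity of $R$ for any number of rows and for arbitrary generators of $J$. In characteristic 0 it covers all $i\le2g-2$, and unmixedness fails at $i=2g-1$.
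- Theorem 1.2 gives the depths of the ideals $(IR)^j$ for any number of rows.
- Theorem 1.3 treats two rows over an arbitrary field. It proves the conjecture of [EU] in every characteristic $p$, and shows that their formula for $\operatorname{depth}R$ holds for all $i$ exactly when $p=0$ or $p\ge n-3$.

The proofs use no induction on $i$. We push the Koszul complex of $J$ forward from the blow-up of $I$ and truncate each of its terms. The lower part turns out to be quasi-isomorphic to $R$, and the upper part measures the failure of the Cohen–Macaulay property. Both are controlled by the canonical modules of the rings $S/I^{k+1}$, which we study with a bar complex on $\mathbb P^{m-1}$.

Several ingredients have precedents. Pushing forward Koszul complexes is the geometric method of [W]. Complexes for residual intersections are cut out of Koszul–Čech double complexes in [H] and [CNT], and Koszul complexes on the Grassmannian of lines are central in [AFPRW]. Twists of the normal module of $S/I$ are resolved in [KM]. Characteristic $p$ computations related to ours appear in [RV] and [P]. In characteristic 0, Proposition 1.4(a) follows from [RWW].

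We do not determine the depth for $i>2g-2$. For $m\ge3$ and small $p$, we also leave open those $i\le 2g-2$ that violate the inequality $(*)$ below.

## 1. Depths and Regularity

Let $\Bbbk$ be a field of characteristic $p\ge0$, let $X$ be a generic $m\times n$ matrix with $2\le m\le n-2$, and let $S=\Bbbk[X]$, with homogeneous maximal ideal $\mathfrak m$. Put
$$I=I_m(X),\qquad g=n-m+1,\qquad c=g-1.$$
Let $J=(a_1,\dots,a_i)\subset I$, and assume that $K=J:I$ is an $i$-residual intersection. Set $R=S/K$ and $e=i-g$. When the $a_t$ are forms, $d_t$ denotes their degrees and $\sigma=\sum d_t$. We write $(IR)^0=R$ and $(IR)^{-1}=R:_{\operatorname{Quot}(R)}IR$.

The *corank* of a prime $P$ is $m$ minus the rank of $X$ modulo $P$. For $r\ge1$ and $k\ge0$ set
$$\delta_r(k)=\max\{t+2b\mid 0\le t\le r,\ b\ge0,\ t+pb\le k\},$$
where only $b=0$ is allowed if $p=0$. Define
$$\varepsilon_r(k)=1+\min\{k,r-1\}+\delta_{r-1}(k)\qquad(r\ge2,\ k\ge1),$$
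and $\varepsilon_r(k)=0$ if $r\le1$ or $k\le0$. For $r\ge 2$ and $k\ge1$ this gives
$$\varepsilon_r(k)=1+2\min\{k,r-1\}\ \text{ if } p=0\text{ or }p>k,\qquad \varepsilon_2(k)=2+\lfloor k/p\rfloor+\lceil k/p\rceil\ \text{ if }p>0 .$$

**Theorem 1.1.** *Suppose that*
$$i+\varepsilon_2(i-g)\le 2g+1. \tag{$*$}$$
*(In characteristic 0 this says $i\le2g-2$.)*

(a) *$K$ is unmixed of codimension $i$. If $P\supset K$ is a prime of corank $r$, then*
$$\dim R_P-\operatorname{depth}R_P=\varepsilon_r(e).$$

(b) *If the $a_t$ are forms and $i>g$, then*
$$\operatorname{depth}R=\dim R-\varepsilon_m(e),\qquad \operatorname{reg}R=\sigma-i-3.$$

**Theorem 1.2.** *Suppose that the $a_t$ are forms of degree $m$ and $i\le2g-2$. Let $j\ge0$ with $i+\varepsilon_2(e-j)\le2g+1$, or let $j=-1$ with $i+\varepsilon_2(e+1)\le2g$.*

(a) *If $j\ge1$, then $(IR)^j\cong I^j/JI^{j-1}$.*

(b) $\operatorname{depth}(IR)^j=mn-\max\{\,c\min\{j,m\},\ i+\varepsilon_m(e-j)\,\}$.

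(c) *If $(*)$ holds and $i\ge g$, then $K$ is geometric and $\omega_R\cong(IR)^{e+1}(mi-mn)$.*

**Theorem 1.3.** *Let $m=2$ and $g<i\le2n-4$, with $p$ arbitrary, and put $d=2n-i$.*

(a) *If the $a_t$ are forms, then $\operatorname{reg}R=\sigma-i-3$. For quadrics this is $i-3$.*

*Suppose now that the $a_t$ are quadrics.*

(b) *For $0<q<d$, we have $H^q_{\mathfrak m}(R)\ne0$ if and only if $d-\varepsilon_2(e)\le q\le d-3$.*

(c) *$H^0_{\mathfrak m}(R)\neq0$ if and only if $d\le\varepsilon_2(e')$, where $e'=\lfloor e/2\rfloor$ if $p=2$, and $e'=e-1$ otherwise.*

(d) *If $j\ge1$ and $i+\varepsilon_2(e-j)>2g+1$, then $\operatorname{depth}I^j/JI^{j-1}=0$.*

**Remarks.**

(i) For $m=2$ and $p=0$, Theorem 1.2(b) recovers the depths in [EU, Theorem 1.3], apart from the single case $(i,j)=(2n-4,-1)$.

(ii) By Theorem 1.3, $\operatorname{depth}R=d-3$ for all $g<i\le2n-4$ if $p=0$ or $p\ge n-3$. If $0<p\le n-4$, this fails for $i=g+p$. For $n=7$, $i=10$ and $p\in\{2,3\}$, the ideal $K$ even has an embedded component.

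(iii) The bound $2g-2$ is sharp. Let $\Bbbk$ be infinite, and let $J$ be generated by $2g-1$ general forms of degree $m$ in $I$. Then $K$ is a residual intersection, since $I$ is locally a complete intersection away from the prime $P=I_{m-1}(X)$ of codimension $2g+2$. The ideal $I_P$ has analytic spread $2g-1$ and needs $\binom{g+1}2>2g-1$ generators, so $J_P$ is a proper reduction of it. A complete intersection has no proper reduction. Hence $P$ is a minimal prime of $K$, although its codimension exceeds $i$.

### Preliminaries

Complexes are indexed cohomologically. For a bounded complex $M$ with finitely generated cohomology, set
$$\operatorname{pd}_PM=\sup\{h\mid \operatorname{Tor}_h(M,\kappa(P))\ne0\}.$$
In the graded case, $\operatorname{pd}M=\operatorname{pd}_{\mathfrak m}M$ and $\operatorname{reg}M=\sup\{s-h\mid\operatorname{Tor}_h(M,\Bbbk)_s\ne0\}$. If $H^q(M)$ is the lowest nonzero cohomology module and $P$ is associated to it, the Auslander–Buchsbaum formula for complexes gives
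$$q=\operatorname{codim}P-\operatorname{pd}_PM. \tag{1}$$

At a prime of corank $r\ge1$, the ideal $I$ is extended along a flat local map from the maximal minors of a generic $r\times(c+r)$ matrix, localized at the origin. Such a prime has codimension at least $r(c+r)$. Since $\varepsilon_{r+1}(k)\le\varepsilon_r(k)+2$ for $r\ge2$,
$$\operatorname{codim}P-\varepsilon_r(k)\ge2g+2-\varepsilon_2(k)\quad\text{if $P$ has corank }r\ge2. \tag{2}$$
For $u\ge1$, the ideal $I^u$ is $I$-primary and $\operatorname{pd}I^u=c\min\{u,m\}$. This rests on [ABW1]; see [BCV, Theorem 3.1, Remark 3.2, Lemma 3.3].

The modules $\Omega_k=\operatorname{Ext}^g_S(S/I^{k+1},S)$ form an increasing chain, and $\operatorname{pd}\Omega_0=g$. The next result is proved in Section 2.

**Proposition 1.4.** *Let $1\le k\le c$.*

(a) *$\operatorname{Ext}^q_S(S/I^{k+1},S)=0$ for $g<q<2g+2-\varepsilon_2(k)$.*

(b) *If $P$ has corank $r\ge2$, then $\operatorname{pd}_P\Omega_k=c+\varepsilon_r(k)$, and $\operatorname{pd}_P(\Omega_k/\Omega_l)\le c+\varepsilon_r(k)$ for $0\le l\le k$.*

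(c) *If $m\ge3$, then $\operatorname{Tor}(\Omega_k,\Bbbk)$ lies in internal degrees $\le0$, $\operatorname{reg}(\Omega_k/\Omega_0)\le-c-3$, and $\operatorname{Tor}_{c+3}(\Omega_k,\Bbbk)_0\ne0$.*

### Three complexes

Write $\operatorname{Spec}S=\operatorname{Hom}(U,V)$, where $\dim U=m$ and $\dim V=n$. Let $\mathbf G$ be the Grassmannian of $m$-planes in $V$, with tautological bundle $\mathcal V$. Let $Z$ be the total space of $\mathcal Hom(U,\mathcal V)$; it is the blow-up of $I$.

The sheaf $\mathcal L=I\mathcal O_Z$ is the ideal of the irreducible reduced divisor $E$ on which $U\to\mathcal V$ drops rank. It is isomorphic to the pullback of $\mathcal O_{\mathbf G}(1)$, with generators in degree $m$. At the generic point of $E$ we are blowing up a smooth subvariety of codimension $g$, so $\omega_{Z/S}=\mathcal L^{-c}$.

Let $C_u$ be the Čech complex of $\mathcal L^u$ for the standard affine cover of $Z$, and put $I^u=S$ for $u\le0$. Then
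$$C_u\simeq I^u\ \ (u\ge-c),\qquad C_{-c-u}\simeq R\operatorname{Hom}_S(C_u,S)\ \ (u\in\mathbb Z). \tag{3}$$

The second statement is Grothendieck duality. For the first, $H^0(C_u)=I^u$ because the powers of $I$ are primary. By the Cauchy formula [ABW2], $\operatorname{Sym}(U\otimes\mathcal V^*)(u)$ is filtered by sums of Schur functors $L_\mu\mathcal V^*$ with $\mu_m\ge u$. Each has the cohomology of a line bundle on the variety of flags $V_1\subset\dots\subset V_m\subset V$. If $\mu_m\ge0$, the higher cohomology vanishes by Kempf's theorem. If $-c\le\mu_m<0$, all cohomology vanishes, since forgetting $V_m$ is a $\mathbb P^c$-bundle on whose fibers the degree is $\mu_m$.

In particular $\operatorname{pd}C_u\le0$ for $u\le0$. For $k\ge0$ we have $C_{-g-k}\simeq R\operatorname{Hom}(I^{k+1},S)$, whose cohomology in degrees $\le c$ consists of $H^0=S$ and $H^c=\Omega_k$.

Multiplication by $a_t$ gives chain maps $C_u\to C_{u+1}$. Let $F_j$ be the resulting total Koszul complex. It is built from the terms $C_{j-t}[t]$, one for each $t$-element subset $\Theta$ of $\{1,\dots,i\}$. In the graded case this term is twisted by $-d_\Theta$, where $d_\Theta=\sum_{s\in\Theta}d_s$. Replacing each $C_u$ by its truncations $\tau_{\le c}C_u$ and $\tau_{>c}C_u$ gives an exact sequence
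$$0\to N_j\to F_j\to T_j\to0 .$$
By (3) and the self-duality of the Koszul complex,
$$R\operatorname{Hom}(F_j,S)\simeq F_{e+1-j}[-i], \tag{4}$$
with an additional twist by $\sigma$ in the graded case. Note also that $\operatorname{pd}_PF_0\le i$ for all $P$.

**Lemma 1.5.** *Let $i\le2g-2$ and $j\ge-1$. The following hold for arbitrary $a_1,\dots,a_i\in I$.*

(a) *$H^q(N_j)=0$ for $q>0$. If $j\ge1$, then $H^0(N_j)=I^j/JI^{j-1}$. Further, $H^0(N_0)=S/L$ with $J\subset L\subset K$.*

(b) *$T_j$ is exact if $j\ge e$, and it is always exact at primes of corank $\le1$. Moreover, $H^q(T_j)=0$ for $q<2g+1-i-\varepsilon_2(e-j)$.*

(c) *If $j<e$ and $P$ has corank $r\ge2$, then $\operatorname{pd}_PT_j=i+1+\varepsilon_r(e-j)$.*

*Proof.* (a) The complex $N_j$ is built from the Koszul complex with terms $I^{j-t}$, and from the modules $\Omega_{t-g-j}$, for $t\ge g+j$, placed in degree $c-t\le-1-j$. This gives everything except $L\subset K$. For $f\in I$, multiplication $N_0\to N_1$ by $f$ induces a map $S/L\to I/J$ sending $1$ to $f$. Hence $fL\subset J$.

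(b) The terms of $T_j$ that are not exact have the form $\tau_{>c}C_{-g-k}[t]$ with $1\le k=t-g-j\le e-j\le c$. At primes of corank $\le1$ the ideal $I$ is a complete intersection or the unit ideal, so these terms are exact there. The last assertion follows from Proposition 1.4(a).

(c) Put $k=e-j$ and $\varepsilon=\varepsilon_r(k)$, and take Tor with $\kappa(P)$. For $h\ge3$ and $l\ge0$, the inequality $\operatorname{pd}C_{-g-l}\le0$ gives
$$\operatorname{Tor}_h(\tau_{>c}C_{-g-l})\cong\operatorname{Tor}_{h-1}(\tau_{\le c}C_{-g-l})\cong\operatorname{Tor}_{h-1+c}(\Omega_l).$$
By Proposition 1.4(b), $\operatorname{pd}_PT_j\le i+1+\varepsilon$, and $\operatorname{Tor}_{i+1+\varepsilon}(T_j)$ is the kernel of
$$(a_1,\dots,a_i):\operatorname{Tor}_{c+\varepsilon}(\Omega_k)\to\operatorname{Tor}_{c+\varepsilon}(\Omega_{k-1})^i.$$
Let $l\ge1$ be least with $\varepsilon_r(l)=\varepsilon$. Then $\operatorname{Tor}_{c+\varepsilon}(\Omega_l)$ is nonzero and injects into $\operatorname{Tor}_{c+\varepsilon}(\Omega_k)$. Its image lies in the kernel, because each $a_t$ maps $\Omega_l$ into $\Omega_{l-1}$, and $\operatorname{pd}_P\Omega_{l-1}<c+\varepsilon$. ∎

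**Lemma 1.6.** *If $i\le2g-2$ and $P$ has corank $\le1$, then $L_P=K_P$ and $(N_0)_P\simeq R_P$. This module is zero or perfect of grade $i$.*

*Proof.* We have $(N_0)_P\simeq(F_0)_P$. Outside $V(K)$ the $a_t$ generate $\mathcal L$, so $F_0$ is exact there. Since $\operatorname{pd}_PF_0\le i\le\operatorname{codim}K$, formula (1) shows that $(N_0)_P\simeq(S/L)_P$, and that this module is zero or perfect of grade $i$.

If $i<g$, then $J$ is a complete intersection and $J=L=K$. If $i\ge g$, then (4) and Lemma 1.5 give
$$\operatorname{Ext}^i(S/L,S)_P\cong(I^{e+1}/JI^e)_P.$$
The annihilator of the left side is $L_P$, and the right side is annihilated by $K$. ∎

### Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Condition $(*)$ implies $i\le2g-2$. If $P$ has corank $r\ge2$, Lemma 1.5 gives $\operatorname{pd}_PN_0\le i+\varepsilon_r(e)$, with equality when $e\ge1$. By (2) and $(*)$, this number is less than $\operatorname{codim}P$.

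The lowest cohomology of $N_0$ lies in degree $\le0$, so by (1) all its associated primes have corank $\le1$. Lemma 1.6 now shows that $N_0\simeq S/L$, that $L$ is unmixed of codimension $i$, and that $L=K$. This proves (a) and the depth formula in (b).

For $m=2$ the regularity formula is Theorem 1.3(a), proved in Section 3. Let $m\ge3$ and $e\ge1$. We bound the regularity of each term $\tau_{\le c}C_{-t}(-d_\Theta)[t]$ of $N_0$.

If $t\le c$, then $C_{-t}\simeq S$ and $\Theta$ omits at least two indices. So the term has regularity $d_\Theta-t\le\sigma-i-4$.

If $t=g+k$ with $k\ge0$, the natural map $C_{-g}\to\tau_{\le c}C_{-t}$ has cone $(\Omega_k/\Omega_0)[-c]$. The complex $C_{-g}$ is dual to the resolution of $I$, so it has regularity $\le-m\le-3$. By Proposition 1.4(c), the term has regularity at most $d_\Theta-t-3\le\sigma-i-3$.

Finally, only the term with $t=i$ has Tor in internal degree $\sigma$. Hence
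$$\operatorname{Tor}_{i+3}(R,\Bbbk)_\sigma\cong\operatorname{Tor}_{c+3}(\Omega_e,\Bbbk)_0\ne0. \qquad ∎$$

*Proof of Theorem 1.2.* The $a_t$ are linear forms in the Plücker coordinates. Let $Y\subset\mathbf G$ be their zero scheme, which is nonempty because $i\le mc$. Let $Z_Y$ be its preimage in $Z$. The dense open set $Z_Y\setminus E$ is isomorphic to $V(K)\setminus V(I)$, so $Y$ is a complete intersection of codimension $i$. Therefore, for all $j$,
$$F_j\simeq R\Gamma(Z_Y,\mathcal L^j),\quad H^q(F_j)=0\text{ unless }0\le q\le mc-i,\quad H^0_I(H^0(F_j))=0. \tag{5}$$

By hypothesis and Lemma 1.5(b), $T_j$ has no negative cohomology. Thus $N_j\simeq H^0(N_j)\subset H^0(F_j)$. For $j\ge1$, the surjection $I^j/JI^{j-1}\to(IR)^j$ is an isomorphism off $V(I)$ and its source has no $I$-torsion. This proves (a).

For $j=0$ we have $N_0\simeq R$ by Theorem 1.1. So $R$ has no $I$-torsion, and $K$ is geometric. For $j=-1$ the hypothesis also gives $H^0(T_{-1})=H^0(T_0)=0$. Hence $R=H^0(\mathcal O_{Z_Y})$, and $H^0(N_{-1})=H^0(Z_Y,\mathcal L^{-1})=(IR)^{-1}$ because $I$ generates $\mathcal L$. In every case $N_j\simeq(IR)^j$.

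(b) Put $\alpha=\max\{i,c\min\{j,m\}\}$. Termwise, $\operatorname{pd}F_j\le\max\{i,cj\}$. The fiber of $Z_Y$ over the origin is the zero section, which has codimension $m^2$. Hence
$$H^q_{\mathfrak m}(F_j)=H^{q-m^2}(Y,\mathcal H(j)),$$
where $\mathcal H$ is the local cohomology sheaf along the zero section. Its top graded piece is $\mathcal O_Y(-m)$. It follows that $\operatorname{pd}F_j\le mn-m^2=mc$, so $\operatorname{pd}F_j\le\alpha$.

Next we show $\operatorname{pd}N_j\ge\alpha$. This is clear if $\alpha=i$. Otherwise $j\ge1$, and we use the map $I^j\to F_j$, which factors through $N_j$. If $j\le m$, its cone has projective dimension less than $cj$, so it is injective on $\operatorname{Tor}_{cj}(I^j,\Bbbk)\ne0$. If $j>m$, the induced map on $H^{m^2}_{\mathfrak m}$ is, in top degree, the nonzero restriction map
$$H^0(\mathbf G,\mathcal O(j-m))\to H^0(Y,\mathcal O(j-m)).$$

If $j\ge e$, then $N_j\simeq F_j$ and we are done. If $j<e$, put $\varepsilon=\varepsilon_m(e-j)$. Lemma 1.5(c) gives $\operatorname{pd}N_j\le\max\{\alpha,i+\varepsilon\}$. When $i+\varepsilon\ge\alpha$, the nonzero space $\operatorname{Tor}_{i+\varepsilon+1}(T_j,\Bbbk)$ injects into $\operatorname{Tor}_{i+\varepsilon}(N_j,\Bbbk)$. So equality holds in all cases.

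(c) For $q\ge0$, the module $H^q(T_0)$ is a quotient of $H^q(F_0)$. It is therefore supported at points of corank $\ge2$ over which the fiber of $Z_Y$ has dimension $\ge q$. The locus of corank $\ge2$ has codimension 4 in $Z_Y$, so this support has codimension at least $i+4+q$. Thus $\operatorname{Ext}^s(T_0,S)=0$ for $s<i+4$, and (4) gives
$$\operatorname{Ext}^i(R,S)\cong\operatorname{Ext}^i(F_0,S)\cong(IR)^{e+1}(mi). \qquad ∎$$

## 2. The Canonical Modules of the Thickenings

In this section we prove Proposition 1.4. Set $W_k=\operatorname{Ext}^g_S(I^k/I^{k+1},S)$, where $0\le k\le c$.

Let $\mathbb P$ be the space of lines in $U$, with tautological sequence $0\to\mathcal O(-1)\to U\otimes\mathcal O\to\mathcal Q\to0$. Write $D=\bigoplus D^a$ for the divided power algebra. Let $\overline{\mathcal B}_a$ be the degree $a$ part of the normalized bar complex computing $\operatorname{Tor}^{D(\mathcal Q)}(\mathcal O,\mathcal O)$. Its $h$-th term is the sum of the bundles $D^{a_1}\mathcal Q\otimes\dots\otimes D^{a_h}\mathcal Q$ with all $a_s\ge1$ and $\sum a_s=a$. Its $h$-th homology $\mathcal E_{h,a}$ is the value on $\mathcal Q$ of a strict polynomial functor of degree $a$.

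For $p>0$, the algebra $D(\Bbbk^{m-1})$ is a tensor product of algebras $\Bbbk[x]/(x^p)$, with $m-1$ generators in each degree $p^l$, $l\ge0$. By the Künneth formula,
$$\sum\operatorname{rank}\mathcal E_{h,a}\,s^hz^a=\prod_{l\ge0}\left(\frac{1+sz^{p^l}}{1-s^2z^{p^{l+1}}}\right)^{m-1}.$$
For $p=0$ the series is $(1+sz)^{m-1}$. In either case,
$$\max\{h\mid\mathcal E_{h,a}\ne0\text{ for some }a\le k\}=\delta_{m-1}(k). \tag{6}$$

**Lemma 2.1.** *Let $\mathcal E$ be the value on $\mathcal Q$ of a strict polynomial functor of degree $a$.*

(a) *$\mathcal E$ is globally generated. Hence $H^{m-1}(\mathcal E(w))=0$ for $w>-m$.*

(b) *$H^q(\mathcal E(w))=0$ for $w<0$ and $q<m-1-a$.*

*Proof.* (a) Apply the functor to the locally split surjection $U\otimes\mathcal O\to\mathcal Q$.

(b) By [FS, Theorem 2.10], the functor has a right resolution by sums of functors $\operatorname{Sym}^{a_1}\otimes\dots\otimes\operatorname{Sym}^{a_l}$ with $l\le a$. So we may assume that it is such a product. Each $\operatorname{Sym}^b\mathcal Q$ is the cokernel of an injection $\operatorname{Sym}^{b-1}U\otimes\mathcal O(-1)\to\operatorname{Sym}^bU\otimes\mathcal O$. Thus $\mathcal E(w)$ has a left resolution of length $\le a$ by sums of negative line bundles, and these have cohomology only in degree $m-1$. ∎

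**Lemma 2.2.** *The space $\operatorname{Tor}(W_k,\Bbbk)$ is a subquotient of the direct sum of the spaces*
$$H^q\big(\mathbb P,\mathcal E_{h,a}(k+c-v)\big)\otimes D^{k-a}V\otimes\textstyle\bigwedge^{n-v}V\qquad(0\le a\le k,\ 0\le v\le n),$$
*placed in homological degree $h+v-q$ and internal degree $(a-k)+(v-n)$. Moreover,*
$$\operatorname{Tor}_s(W_k,\Bbbk)_0\cong\mathbb H^{n-s}\big(\mathbb P,\overline{\mathcal B}_k(k-m)\big), \tag{7}$$
*equivariantly for $GL(U)$ up to a twist by $\det U^*$ that is independent of $k$.*

*Proof.* Let $Z'$ be the total space of $\mathcal Hom(\mathcal Q,V)$, with universal map $\psi:\mathcal Q\to V$. It is the zero scheme of a regular section of $V\otimes\mathcal O(1)$ on $\operatorname{Spec}S\times\mathbb P$. The open set $Z'_0$ where $\psi$ has full rank has complement of codimension $c+2$, and it maps isomorphically onto the locus of corank 1.

On $Z_0'$ the normal bundle of $V(I)$ is $\mathcal N=(\operatorname{coker}\psi)(1)$. Hence $W_k$ restricts to
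$$D^k\mathcal N\otimes\det\mathcal N=D^k(\operatorname{coker}\psi)\otimes\mathcal O(k+c)\otimes\det V\otimes\det U^*.$$
Here $V$ has internal degree $-1$ and $U$ has degree 0. We suppress $\det U^*$.

Let $\mathcal B$ be the degree $k$ part of the normalized bar complex computing $\operatorname{Tor}^{D(\mathcal Q)}(\mathcal O_{Z'},D(V)\otimes\mathcal O_{Z'})$, where $D(\mathcal Q)$ acts through $\psi$. On $Z_0'$ the module $D(V)$ is locally free over $D(\mathcal Q)$, so $\mathcal B$ resolves $D^k(\operatorname{coker}\psi)$ there. Since $\mathcal B$ has length $\le k\le c$, the acyclicity lemma shows that it resolves a sheaf of depth $\ge2$ along $Z'\setminus Z_0'$. The module $W_k=\operatorname{Hom}(I^k/I^{k+1},\Omega_0)$ also has depth $\ge2$ along the locus of corank $\ge2$. Therefore
$$W_k=\mathbb H^0\big(Z',\mathcal B(k+c)\otimes\det V\big).$$

We claim that there is no higher cohomology. The bar complex of $\mathcal O(-1)\to U\otimes\mathcal O$ resolves $D^b\mathcal Q$ by sums of bundles $\mathcal O(-b')$ with $b'\le b$. So each term of $\mathcal B$ is pulled back from a $k$-regular bundle on $\mathbb P$. Resolve $\mathcal O_{Z'}$ by the Koszul complex with terms $\bigwedge^vV^*\otimes\mathcal O(-v)$. A $k$-regular bundle twisted by $k+c-v$ has no cohomology in degrees $>v$, and the claim follows.

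Now filter $\mathcal B$ by the degree $a$ in $\mathcal Q$. The quotients $\overline{\mathcal B}_a\otimes D^{k-a}V$ are pulled back from $\mathbb P$. Tensoring the Koszul resolution with $\Bbbk$ kills its differential, and the hypercohomology spectral sequences give the first assertion. In internal degree 0 only $a=k$, $v=n$ contributes, which gives (7). ∎

*Proof of Proposition 1.4.* We first show that, for $1\le k\le c$,
$$\operatorname{pd}W_k\le c+\varepsilon_m(k),\qquad\operatorname{reg}W_k\le-c-3. \tag{8}$$
Consider a nonzero term in Lemma 2.2.

If $k\ge m-1$, then (6) gives $h+v-q\le\delta_{m-1}(k)+n=c+\varepsilon_m(k)$. Suppose $k<m-1$. Either $v\le k+c$, or Lemma 2.1(b) gives $q\ge m-1-k$. In both cases $v-q\le g+k$. As $h\le k$, we get $h+v-q\le g+2k=c+\varepsilon_m(k)$.

For the regularity, $k+c-v>-m$ forces $q\le m-2$. Also $a-h\le k-1$, since $h=0$ only when $a=0$. So the internal degree minus the homological degree is $(a-h-k)+q-n\le-c-3$. This proves (8).

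(a) Let $M=R\operatorname{Hom}(I^k/I^{k+1},S)$, so that $\operatorname{pd}M\le0$ and $\tau_{\le g}M\simeq W_k[-g]$. The complex $\tau_{>g}M$ is supported in corank $\ge2$. At a prime of corank $r\ge2$, the bound (8) for $r\times(c+r)$ matrices gives $\operatorname{pd}_P\tau_{>g}M\le\varepsilon_r(k)$. By (1) and (2), its cohomology lies in degrees $\ge2g+2-\varepsilon_2(k)$. Since $S/I$ is Cohen–Macaulay, (a) follows from the $I$-adic filtration.

Because $\varepsilon_2(k)\le k+2$, we obtain $\operatorname{Ext}^{g+1}(S/I^k,S)=0$ for $k\le c$. This gives exact sequences
$$0\to\Omega_{k-1}\to\Omega_k\to W_k\to0. \tag{9}$$

(b) We may assume $P=\mathfrak m$ and $r=m$. The upper bounds follow from (8) and (9). They imply that $\operatorname{Tor}_{c+\varepsilon_m(k)}(-,\Bbbk)$ is injective on each inclusion $\Omega_l\subset\Omega_k$. So for the equality we may assume $\varepsilon_m(k)>\varepsilon_m(k-1)$. If $k<m-1$, localizing at a prime of corank $k+1$ reduces us to $m=k+1$.

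Thus let $k\ge m-1$. Then $\delta:=\delta_{m-1}(k)>\delta_{m-1}(k-1)$, and $c+\varepsilon_m(k)=n+\delta$. By (6) and (7), we have $\mathcal E_{\delta,k}\ne0$ and, for $l<k$,
$$\operatorname{Tor}_{n+\delta}(W_k,\Bbbk)_0=H^0(\mathcal E_{\delta,k}(k-m)),\qquad\operatorname{Tor}_{n+\delta-1}(W_l,\Bbbk)_0=H^0(\mathcal E_{\delta-1,l}(l-m)).$$

Let $\mathbb G_m$ act on $U$ with weights $(1,0,\dots,0)$, and let $x\in\mathbb P$ be the line of weight 1. At $x$, the fiber of $\mathcal E_{h,l}(l-m)$ has weight $m-l$ and the cotangent space has weight 1. So for $l<k$, all weights of its sections are at least $m-l>m-k$.

On the other hand, $\mathcal E_{\delta,k}(k-m)$ has a section that is nonzero at $x$. For $k\ge m$ this follows from Lemma 2.1(a). For $k=m-1$ we have $\delta=k$, and antisymmetrization embeds $\bigwedge^k\mathcal Q\cong\mathcal O(1)$ as a subbundle of $\mathcal E_{k,k}$.

Hence $\operatorname{Tor}_{n+\delta}(W_k,\Bbbk)_0$ contains a nonzero vector of weight $m-k$. That weight does not occur in $\operatorname{Tor}_{n+\delta-1}(\Omega_{k-1},\Bbbk)_0$. By (9), the vector lifts to $\operatorname{Tor}_{n+\delta}(\Omega_k,\Bbbk)$.

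(c) The first two assertions follow from Lemma 2.2, (8) and (9). For the third, let $k\ge1$. By (7), $\operatorname{Tor}_{g+s}(W_k,\Bbbk)_0$ is computed from the groups $H^q(\mathcal E_{h,k}(k-m))$ with $s=h+(m-1-q)$. These vanish unless $h\ge1$ and $q\le m-2$. Hence
$$\operatorname{Tor}_{g+1}(W_k,\Bbbk)_0=0,\qquad\operatorname{Tor}_{g+2}(W_k,\Bbbk)_0=H^{m-2}(\mathcal E_{1,k}(k-m)).$$
The first equality also holds for $k=0$.

Suppose that $k$ is a power of $p$, which for $p=0$ means $k=1$. Then $\mathcal E_{1,k}$ is a Frobenius pullback of $\mathcal Q$, and there is an exact sequence
$$0\to\mathcal O(-k)\to\mathcal O^m\to\mathcal E_{1,k}\to0. \tag{10}$$
So $\operatorname{Tor}_{g+2}(W_k,\Bbbk)_0$ surjects onto $H^{m-1}(\mathcal O(-m))\ne0$. Since $\operatorname{Tor}_{g+1}(\Omega_{k-1},\Bbbk)_0=0$, we get $\operatorname{Tor}_{g+2}(\Omega_k,\Bbbk)_0\ne0$.

Suppose that $k$ is not a power of $p$. Then $\mathcal E_{1,k}=0$. By the Künneth formula, the product map
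$$\textstyle\bigoplus_{k'+k''=k}\mathcal E_{1,k'}\otimes\mathcal E_{1,k''}\to\mathcal E_{2,k}$$
is surjective. Tensoring two resolutions (10) shows that $H^{m-2}(\mathcal E_{1,k'}\otimes\mathcal E_{1,k''}(k-m))=0$, because $m\ge3$. Lemma 2.1(a), applied to the kernel of the product map, gives $H^{m-2}(\mathcal E_{2,k}(k-m))=0$.

Thus $\operatorname{Tor}_{g+3}(W_k,\Bbbk)_0=0$, and $\operatorname{Tor}_{g+2}(\Omega_{k-1},\Bbbk)_0$ injects into $\operatorname{Tor}_{g+2}(\Omega_k,\Bbbk)_0$. Induction on $k$ finishes the proof. ∎

## 3. Two Rows in Arbitrary Characteristic

Now let $m=2$ and $g<i\le2c$. We may assume that $\Bbbk$ is algebraically closed. Put $y=2c-i=d-4$ and $\rho(k)=\varepsilon_2(k)-3$. The cohomology modules of $T_j$ have finite length.

Let $G=SL_2$ act on $S$ by row operations. Set $\nabla_a=\operatorname{Sym}^a\Bbbk^2$ and
$$A_s=\operatorname{Sym}^s(U\otimes\Bbbk^2)=\textstyle\bigoplus_{a+b=s}\nabla_a\otimes\nabla_b.$$
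Let $\mathbb G_a=\operatorname{Spec}\Bbbk[z]$ be the unipotent radical of a Borel subgroup, chosen so that $z$ has weight 2. Inducing from the Borel subgroup [J, I.4, II.4, II.5] gives two standard facts.

- $H^r(G,M)$ is the weight 0 part of $H^r(\mathbb G_a,M)$. By the normalized cochain complex, it vanishes if all weights of $M$ are less than $2r$.
- $\operatorname{Ext}^r_G(\nabla_a,M)$ is the weight $a+2$ part of $H^{r+1}(\mathbb G_a,M)$.

Define
$$\mathsf E^r(k,w)=H^{r+1}(\mathbb G_a,\Bbbk[z]_{\le w})_k,$$
where the subscript $k$ is the degree in $z$. Since $\nabla_w\cong\Bbbk[z]_{\le w}$ with lowest weight $-w$, the second fact gives $\mathsf E^r(k,w)=\operatorname{Ext}^r_G(\nabla_{2k-2-w},\nabla_w)$ for $w\le2k-2$. For $w\ge k$ we have $\mathsf E^r(k,w)=0$, because $\Bbbk[z]$ is injective. Also $\mathsf E^0(k,k-1)\ne0$.

**Lemma 3.1.** *For $k\le c$ and all $r,w$,*
$$\big(H^{2c-r}(\tau_{>c}C_{-g-k})_{-2n-w}\big)^*\cong\operatorname{Ext}^r_G(A_{2k-2-w},S_w).$$
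*If the $a_t$ are quadrics, with Koszul complex $\mathcal K$ over $S$, and $k=e-j$ with $j\ge0$, then*
$$H^{y-r}(T_j)^*\cong\mathcal H^r_k:=\textstyle\bigoplus_w\operatorname{Ext}^r_G(A_{2k-2-w},\mathcal K_w).$$
*For a quadric $f\in I$, multiplication $T_j\to T_{j+1}$ is dual to multiplication $f:\mathcal H^r_{k-1}\to\mathcal H^r_k$.*

*Proof.* By Serre duality on $\mathbf G$, the degree $-2n-w$ part of $C_{-g-k}[2c]$ is dual to
$$R\Gamma\big(\mathbf G,(\operatorname{Sym}^{2k-2-w}(U\otimes\mathcal V^*))^*(k-1)\big).$$
The set $O=\operatorname{Spec}S\setminus V(I)$ is a $GL_2$-torsor over $\mathbf G$. So this complex is $R\operatorname{Hom}_G(A_{2k-2-w},R\Gamma(O,\mathcal O)_w)$.

The cone of $S\to R\Gamma(O,\mathcal O)$ has cohomology only in degrees $\ge c$. Also, $\operatorname{Ext}^r_G(A_{2k-2-w},S_w)=0$ for $r\ge c$, since the weights involved are at most $2k-2<2c$. Thus $R\operatorname{Hom}_G(A_{2k-2-w},S_w)$ is the truncation $\tau_{<c}$ of the complex above. This proves the first statement.

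All these maps are morphisms in the derived category of graded modules over the Plücker algebra. Forming Koszul complexes therefore gives the other statements. ∎

**Lemma 3.2.** *Let $p>0$, $k\ge1$ and $1\le r\le\rho(k)$. Let $s\in\{1,\dots,p-1\}$ be congruent to $k$ modulo $p$ if $p\nmid k$, and arbitrary otherwise. Then $\mathsf E^r(k,w)\ne0$ for some $w$ with $w+1\equiv s\pmod p$.*

*Proof.* Let $D$ be the divided power algebra on one variable $x$. The dual of $\mathsf E^r(k,w)$ is
$$\operatorname{Tor}^D_{r+1}(\Bbbk,D/D_{>w})_k=\operatorname{Tor}_r^D(\Bbbk,D_{>w})_k.$$
Write $D=\Lambda\otimes D'$, where $\Lambda=\Bbbk[x]/(x^p)$ and $D'$ is spanned by the $x^{(pb)}$. For $w+1=pb+s$, the sequence
$$0\to D_{\ge p(b+1)}\to D_{>w}\to x^s\Lambda\otimes\Bbbk(-pb)\to0$$
is the pullback of the corresponding sequence for $D_{\ge pb}$ along $x^s\Lambda\subset\Lambda$. This inclusion induces zero on $\operatorname{Tor}^\Lambda(\Bbbk,-)$, so all connecting maps vanish. Hence $\operatorname{Tor}^D(\Bbbk,D_{>w})$ surjects onto
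$$\operatorname{Tor}^\Lambda(\Bbbk,x^s\Lambda)\otimes\operatorname{Tor}^{D'}(\Bbbk,\Bbbk)(-pb).$$

The first factor is nonzero in bidegrees $(2l,pl+s)$ and $(2l+1,p(l+1))$ for $l\ge0$. The second, before the shift, is nonzero in bidegrees $(0,0)$ and $(1,p)$. So $\operatorname{Tor}^D_r(\Bbbk,D_{>w})$ is nonzero in degrees $s+p(b+\lceil r/2\rceil)$ and $p(b+\lfloor r/2\rfloor+1)$.

If $k=pb'+s$, then $\rho(k)=2b'$ and we take $b=b'-\lceil r/2\rceil$. If $k=pb'$, then $\rho(k)=2b'-1$ and we take $b=b'-\lfloor r/2\rfloor-1$. ∎

*Proof of Theorem 1.3.* By Lemma 1.6, the module $K/L$ and the negative cohomology of $N_0$ have finite length. So $H^q_{\mathfrak m}(R)\cong H^q_{\mathfrak m}(N_0)$ for $q>0$, and $H^0_{\mathfrak m}(R)$ is a quotient of $H^0_{\mathfrak m}(N_0)$. Since $\operatorname{pd}F_0\le i$,
$$H^q_{\mathfrak m}(N_0)\cong H^{q-1}(T_0)\ \ (q<d),\qquad H^{d-1}(T_0)\to H^d_{\mathfrak m}(N_0)\to H^d_{\mathfrak m}(F_0)\ \text{ is exact}. \tag{11}$$

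(a) By Lemma 3.1, the cohomology of $\tau_{>c}C_{-t}$ lies in cohomological degrees $\le2c$ and internal degrees $\le-2n$. Hence an element of $H^{q-1}(T_0)$ of degree $s$ satisfies
$$s+q\le\max_\Theta\,(d_\Theta-|\Theta|)-3\le\sigma-i-3.$$
By (4), $H^d_{\mathfrak m}(F_0)$ is dual to $(I^{e+1}/JI^e)(\sigma-2n)$. So it lies in degrees $\le\sigma-2n-4$, and (11) gives $\operatorname{reg}R\le\sigma-i-3$.

In degree $\sigma-2n$ only the term $t=i$ of $T_0$ contributes. Thus $H^{d-3}_{\mathfrak m}(R)_{\sigma-2n}$ is dual to $\operatorname{Hom}_G(A_{2e-2},\Bbbk)$. This space is nonzero: $A_{2e-2}$ has the summand $\nabla_{e-1}\otimes\nabla_{e-1}$, and any simple quotient of $\nabla_{e-1}$ is self-dual. Hence $\operatorname{reg}R=\sigma-i-3$.

From now on the $a_t$ are quadrics. Then (5) holds, since its proof used only $i\le2c$. Choose a basis of $V$ whose first two vectors span a point of $Y$, and let $\bar S$ be the polynomial ring on the first two columns of $X$. Setting the other columns equal to zero kills $J$. So $\bar S=\bigoplus\nabla_w\otimes\nabla_{w'}$ is a direct summand of $\mathcal K$, compatibly with $G$ and with multiplication by the minor $f\in\bar S$.

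In particular $\mathsf E^r(k,w)$ is a summand of $\mathcal H^r_k$. With Lemma 3.2, Lemma 1.5 and (5), this shows that for $1\le k\le e$,
$$\mathcal H^r_k\ne0\iff0\le r\le\rho(k). \tag{12}$$
Part (b) follows from (11) and (12).

By (5), we have $H^0_{\mathfrak m}(H^0(N_j))\cong H^{-1}(T_j)$ for all $j\ge0$. This is dual to $\mathcal H^{y+1}_{e-j}$, so (12) also gives (d).

(c) Put $r=y+1=d-3$. An element of $H^0_{\mathfrak m}(S/L)$ lies in $K/L$ exactly when every quadric of $I$ multiplies it to zero in $I/J$. So $H^0_{\mathfrak m}(R)\ne0$ if and only if some quadric of $I$ induces a nonzero map $\mathcal H^r_{e-1}\to\mathcal H^r_e$. We must show that this happens exactly when $r\le\rho(e')$. We use the exact sequences
$$0\to\nabla_w\xrightarrow{\,f\,}\nabla_{w+1}\otimes\nabla_1\to\nabla_{w+2}\to0. \tag{13}$$
They split when $p\nmid w+2$, because Cayley's $\Omega$-operator sends $fh$ to $(w+2)h$.

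*The case $p\ne2$.* Necessity follows from (12). Suppose $r\le\rho(e-1)$; this forces $p>0$.

If $p\nmid e$, apply Lemma 3.2 with $k=e-1$, taking $s=1$ if $p\mid k$. We obtain $\mathsf E^r(e-1,w)\ne0$ with $p\nmid w+2$, and $f$ is injective on this summand of $\mathcal H^r_{e-1}$.

If $p\mid e$, then $\rho(e-2)=\rho(e-1)$. So $\operatorname{Ext}^r_G(\nabla_a,\nabla_w)\ne0$ for some $a+w=2e-6$ with $a\equiv w\equiv-3\pmod p$. By (13), $\nabla_a$ is a summand of $\nabla_{a+1}\otimes\nabla_1$, hence of $A_{a+2}$. Thus this Ext group is again a summand of $\mathcal H^r_{e-1}$ on which $f$ is injective.

*The case $p=2$.* Here $\rho(e')=e'-1$ when $e'\ge1$. The functor $M\mapsto\nabla_1\otimes M^{(1)}$ is an equivalence onto the category of $G$-modules with odd weights [J, II.10.5]. Hence $\operatorname{Ext}^r_G$ vanishes for $r\ge e'$ between two modules with odd weights whose highest weights add up to at most $2e-2$. The same holds if the second module is replaced by a complex in degrees $\le0$.

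Consider a summand $\operatorname{Ext}_G^r(A_s,\mathcal K_w)$ of $\mathcal H^r_{e-1}$, so that $s+w=2e-4$, and let $r\ge e'$. If $w$ is odd, the summand vanishes. If $w$ is even, multiplication by a minor factors through
$$\operatorname{Ext}^r_G(A_s,\mathcal K_w\otimes\nabla_1\otimes\nabla_1)=\operatorname{Ext}^r_G(A_s\otimes\nabla_1,\mathcal K_w\otimes\nabla_1)=0.$$
This proves necessity.

Conversely, let $r<e'$. By Lemma 3.2 there is a largest $b$ with $\mathsf E^r(e',b)\ne0$. Let $\alpha_2\subset\mathbb G_a$ be the Frobenius kernel. For a module $M$ that is injective over $\alpha_2$, inflation gives $H^*(\mathbb G_a,M)=H^*(\mathbb G_a/\alpha_2,M^{\alpha_2})$.

If $e$ is odd, apply this to $M=\Bbbk[z]_{\le2b+1}$. We get $\mathsf E^r(e-1,2b+1)=\mathsf E^r(e',b)\ne0$, and (13) splits for $w=2b+1$.

If $e$ is even, apply it to
$$M=\nabla_{2b+1}\otimes\nabla_1=\Bbbk[z_1]_{\le2b+1}\otimes\Bbbk[z_2]_{\le1}.$$
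The part of $M^{\alpha_2}=\ker(\partial_1+\partial_2)$ of even degree is $\Bbbk[z_1^2]_{\le b}$. With $a=2e-4-2b$, this gives
$$\operatorname{Ext}^r_G(\nabla_a,M)=H^{r+1}(\mathbb G_a,M)_e=\mathsf E^r(e',b)\ne0.$$
By naturality of inflation, the map from this group to $\operatorname{Ext}^r_G(\nabla_a,\nabla_{2b+2})$ factors through
$$H^{r+1}(\mathbb G_a/\alpha_2,\Bbbk[z^2]_{\le b+1})_e=\mathsf E^r(e',b+1)=0.$$
So by (13), $f$ maps $\operatorname{Ext}^r_G(\nabla_a,\nabla_{2b})$ onto $\operatorname{Ext}^r_G(\nabla_a,M)\ne0$. ∎

## 4. Matrices That Are Not Generic

The formula for the projective dimension survives specialization.

**Corollary 4.1.** *Let $S'$ be a Cohen–Macaulay local $\Bbbk$-algebra. Let $\varphi$ be an $m\times n$ matrix with entries in its maximal ideal, such that $I'=I_m(\varphi)$ has codimension $g$. Let $K'=J':I'$ be an $i$-residual intersection with $i>g$. If*
$$\operatorname{codim}I_{m-r+1}(\varphi)>i+\varepsilon_r(i-g)\qquad(2\le r\le m),$$
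*then $K'$ is unmixed of codimension $i$, and $\operatorname{pd}_{S'}S'/K'=i+\varepsilon_m(i-g)$.*

*Proof.* Since $\operatorname{codim}I_{m-1}(\varphi)\le2g+2$, condition $(*)$ holds. Let $\tilde J$ be generated by $i$ generic combinations of the maximal minors of $X$, in a polynomial extension $\tilde S$ of $S$. Choose a map $\tilde S\to S'$ sending $X$ to $\varphi$ and these combinations to generators of $J'$.

Lemma 1.5 holds over $\tilde S$ with the same proof. Put $N'=N_0\otimes^{\mathbf L}_{\tilde S}S'$. It has no positive cohomology, and $H^0(N')=S'/L'$ with $L'\subset K'$. Its projective dimension at a prime $P$ of corank $r$ is that of $N_0$ at the contraction of $P$. This is at most $i$ if $r\le1$, and equals $i+\varepsilon_r(i-g)$ if $r\ge2$.

If $r\le1$, then $I'_P$ is a complete intersection of codimension $g$ or the unit ideal. Hence $(I^u\tilde S/\tilde JI^{u-1})\otimes S'_P\cong(I'^u/J'I'^{u-1})_P$ for $u\ge1$. By Nakayama's lemma, $N'_P$ is exact if in addition $P\not\supset K'$.

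The proofs of Lemma 1.6 and Theorem 1.1(a) now apply to $N'$, with the hypothesis of the corollary in place of (2). They give $N'\simeq S'/K'$ and the stated conclusions. ∎

## References

- [ABW1] K. Akin, D. Buchsbaum, J. Weyman, *Resolutions of determinantal ideals: the submaximal minors*, Adv. Math. 39 (1981).
- [ABW2] K. Akin, D. Buchsbaum, J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982).
- [AFPRW] M. Aprodu, G. Farkas, Ş. Papadima, C. Raicu, J. Weyman, *Koszul modules and Green's conjecture*, Invent. Math. 218 (2019).
- [AN] M. Artin, M. Nagata, *Residual intersections in Cohen–Macaulay rings*, J. Math. Kyoto Univ. 12 (1972).
- [BCV] W. Bruns, A. Conca, M. Varbaro, *Maximal minors and linear powers*, arXiv:1203.1776.
- [CEU] M. Chardin, D. Eisenbud, B. Ulrich, *Hilbert functions, residual intersections, and residually $S_2$ ideals*, Compositio Math. 125 (2001).
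- [CNT] M. Chardin, J. Naéliton, Q. H. Tran, *Cohen–Macaulayness and canonical module of residual intersections*, arXiv:1701.08087.
- [EHU] D. Eisenbud, C. Huneke, B. Ulrich, *Residual intersections and linear powers*, arXiv:2001.05089.
- [EU] D. Eisenbud, B. Ulrich, *Residual intersections of $2\times n$ determinantal ideals*, arXiv:2207.01143.
- [FS] E. Friedlander, A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).
- [H] S. H. Hassanzadeh, *Cohen–Macaulay residual intersections and their Castelnuovo–Mumford regularity*, arXiv:0905.4901.
- [HU] C. Huneke, B. Ulrich, *Residual intersections*, J. Reine Angew. Math. 390 (1988).
- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
- [KM] J. O. Kleppe, R. M. Miró-Roig, *On the normal sheaf of determinantal varieties*, arXiv:1403.7383.
- [P] A. Parker, *Higher extensions between modules for $SL_2$*, Adv. Math. 209 (2007).
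- [RV] C. Raicu, K. VandeBogert, *Stable sheaf cohomology on flag varieties*, arXiv:2306.14282.
- [RWW] C. Raicu, J. Weyman, E. Witt, *Local cohomology with support in ideals of maximal minors and sub-maximal Pfaffians*, Adv. Math. 250 (2014).
- [T] Y. Tarasova, *Generating residual intersections of determinantal ideals*, arXiv:2210.15005.
- [U] B. Ulrich, *Artin–Nagata properties and reductions of ideals*, Contemp. Math. 159 (1994).
- [W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge Univ. Press, 2003.
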